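\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\begin{center}
{\Large\bf Limits on arbitrary sets of new leptons\\[2mm]
from Electroweak Precision Data}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We bound the mixing of vector-like leptons when any number of
multiplets of the six possible types is present. For 38 of the 63
combinations of types, every mixing is below a limit between 0.02 and 0.09
at 95\% C.L., whatever the cancellations and the flavour structure. The
other combinations have flat directions at dimension six. In the absence of
Yukawa couplings between heavy fields, we derive a tree-level sum rule for
the $W$ and $Z$ couplings that is exact in the mixings. It closes the flat
directions in six more combinations and shows that exactly two patterns of
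mixing leave the gauge couplings unchanged. For the muon and the tau, Higgs
decays bound these two as well.
\end{abstract}

\section{Introduction}

In this paper we ask how large the mixing of a new vector-like lepton can
be when nothing is assumed about the other new leptons that accompany it. We
address the question in two steps. First, we use electroweak precision data
(EWPD) to obtain limits that allow for all the cancellations possible at
dimension six. Second, we go to all orders in the mixings to find out which
of the complete cancellations are genuine.

Let us first recall what is known. The Standard Model (SM) now describes
EWPD very well, with $\chi^2/\mathrm{d.o.f.}=13.8/17$~\cite{Gfitter}. Del
Aguila, de Blas and P\'erez-Victoria~\cite{ABP} classified the six
multiplets that can mix with the SM leptons. Taking one type at a time, they
found 90\% C.L. limits between 0.01 and 0.08, which were updated
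in~\cite{deBlas}. Crivellin, Kirk, Manzari and Montull~\cite{CKMM} added
universality tests and CKM unitarity, and fitted the effective operators,
each of the six types, and one pair of types. There are dedicated fits for
the see-saw messengers~\cite{Blennow,Biggio}, and Daberstiel {\it et
al.}~\cite{DMSS} have recently constrained six models with two multiplets.

These limits on mixings do not apply to a general spectrum, because
different multiplets shift the same coupling in opposite directions. The
best-known example is a pair of doublets, whose effects can cancel thanks to
a custodial symmetry~\cite{ACDP,custodians}. General fits to vertex
corrections~\cite{CKMM,EFS} allow for such cancellations, but they constrain
only the net shifts.

Here we treat all spectra. In the notation of Table~\ref{tab:leptons}, we
find the following.
\begin{itemize}
\item The singlet and triplet mixings are below 0.09 unless $\Sigma_0$,
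$\Sigma_1$ and a singlet are all present. The doublet mixings are below 0.06
unless both $\Delta_1$ and $\Delta_3$ are present. Table~\ref{tab:limits}
gives the individual limits. Those for $N$ are tighter than the
single-type limits of~\cite{ABP}, although they allow for cancellations and
have a higher confidence level.
\item The dimension-six relation among the $Z\nu\nu$, $Zee$ and $We\nu$
couplings is violated at higher orders by a perfect square,
Eq.~\eqref{sumrule}. The invisible $Z$ width then bounds the mixings of the
sets $(N,\Sigma_0,\Sigma_1)$ and $(E,\Sigma_0,\Sigma_1)$, which are
unconstrained along a flat direction at dimension six.
\item The gauge couplings of the light leptons are exactly standard if and
only if the four singlet and triplet types mix equally and the two doublet
types mix equally. For the second and third families, Higgs decays bound the
mixings even in this case.
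\end{itemize}
The first result holds at order $1/M^2$, like those of~\cite{ABP}. The other
two hold at tree level to all orders in the mixings, when there are no
Yukawa couplings between two heavy fields. The numerical limits at large
mixing also assume that each multiplet mixes with one family.

Two of our tools are borrowed. The exact treatment of mixing goes back to
Langacker and London~\cite{LL}, and inequalities that follow from the absence
of a given multiplet were derived for quarks, at dimension six,
in~\cite{APS}. To our knowledge the sum rule, the classification that
follows from it and the limits for general spectra are new.

The next section fixes the notation. Section~3 contains the exact couplings
and the sum rule. In Section~4 we present the fit and the limits at the per
cent level. Section~5 deals with large mixings, and we conclude in
Section~6. The fit is linear and involves no numerical scan. The appendix
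gives the inputs and intermediate results needed to repeat it by hand.

\section{The Standard Model with several vector-like leptons}

We add to the SM any number of copies of the multiplets $F$ in
Table~\ref{tab:leptons}, with gauge-invariant mass matrices $M_F$ above the
electroweak scale. In the conventions of~\cite{ABP}, their couplings to the
SM leptons are
\beq
{\cal L}_{\ell h}=-\sum_{F=N,E,\Sigma_0,\Sigma_1}\overline{F_R}\,\lambda_F\Phi_F\,l_L
-\sum_{F=\Delta_1,\Delta_3}\overline{F_L}\,\lambda_F\Phi_F\,e_R+\mbox{h.c.},
\label{yuk}
\eeq
where $\Phi_F$ is the form of the Higgs doublet required by gauge
invariance. We define
\beq
\theta_F=\frac{v}{\sqrt2\,n_F}M_F^{-1}\lambda_F,\qquad
X_F=\theta_F^\dagger\theta_F ,
\eeq
with $v=246$~GeV, $n_F=2$ for triplets and $n_F=1$ otherwise. Each $X_F$ is
a positive semidefinite $3\times3$ matrix in family space. We write $x_F$
for its diagonal entry in a given family, and abbreviate the subscripts
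$\Sigma_0,\Sigma_1$ as $0,1$.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|cccccc|}\hline
$F$&$N$&$E$&$\Delta_1$&$\Delta_3$&$\Sigma_0$&$\Sigma_1$\\
$SU(2)_L\otimes U(1)_Y$&$1_0$&$1_{-1}$&$2_{-1/2}$&$2_{-3/2}$&$3_0$&$3_{-1}$\\
\hline\hline
$\nu_L$&$1\ (0)$&--&--&--&$1\ (0)$&$\sqrt2\ (+1)$\\
$e_L$&--&$1\ (0)$&--&--&$\sqrt2\ (-1)$&$1\ (0)$\\
$e_R$&--&--&$1\ (-\frac12)$&$1\ (+\frac12)$&--&--\\ \hline
\end{tabular}
\caption{The new multiplets and their amplitudes in the unnormalized light
states, in units of $-\theta_F$. The value of $T_3$ of the heavy component
is given in parentheses.}
\label{tab:leptons}
\end{table}

Gauge invariance also allows Yukawa couplings $\lambda_{FF'}$ between a heavy
doublet and a heavy singlet or triplet. They do not affect the gauge
couplings of the light leptons at order $1/M^2$~\cite{ABP}. Whenever we go
beyond that order we set them to zero. This is automatic if the spectrum has
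no doublets, or only doublets.

We neglect corrections of order $m_\tau^2/M^2$. The fields $N$ and
$\Sigma_0$ may be Majorana, provided that their total contribution to the
light neutrino masses is negligible.

\section{Effective Lagrangian to all orders in the mixing}

At tree level the light leptons couple to the massive gauge bosons through
\beq
\begin{split}
{\cal L}_{\rm eff}\supset&-\frac{g}{2c_W}Z_\mu\left(\overline{\nu_L}\gamma^\mu z_\nu\nu_L
-\overline{e_L}\gamma^\mu z_Le_L+\overline{e_R}\gamma^\mu z_Re_R
+2s_W^2\,\overline{e}\gamma^\mu e\right)\\
&-\frac{g}{\sqrt2}\left(W^-_\mu\,\overline{e_L}\gamma^\mu z_W\nu_L+\mbox{h.c.}\right).
\end{split}
\eeq
In the SM, $z_\nu=z_L=z_W=1$ and $z_R=0$.

These matrices can be computed in closed form. Without the SM Yukawa
couplings, the light states are the null vectors of the mass matrix. By
\eqref{yuk}, the heavy components of a null vector are
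$F_L=-M_F^{-1}\lambda_F\langle\Phi_F\rangle l_L$ or
$F_R=-M_F^{-1}\lambda_F\langle\Phi_F\rangle e_R$. For $\Sigma_0$ this is the
triplet part of $l_L\otimes\langle\phi\rangle$. As $\langle\phi\rangle$ has
$T_3=-1/2$, the Clebsch--Gordan coefficients are $1/\sqrt2$ for $\nu_L$ and
1 for $e_L$. For $\Sigma_1$ one has $\tilde\phi$ in place of $\phi$, and the
two coefficients are interchanged. This gives the amplitudes in
Table~\ref{tab:leptons}, and the Gram matrices of the null vectors are
\beq
\begin{gathered}
K_\nu=1+X_N+X_0+2X_1,\qquad K_L=1+X_E+2X_0+X_1,\\
K_R=1+X_{\Delta_1}+X_{\Delta_3}.
\end{gathered}
\label{gram}
\eeq
The couplings are the matrix elements of $\pm2T_3$ and $T^-$ between the
orthonormalized states. Since the non-zero entries of $T^-$ in a triplet
equal $\sqrt2$, we obtain
\beq
\begin{aligned}
z_\nu&=K_\nu^{-1/2}(1+4X_1)K_\nu^{-1/2},&
z_W&=K_L^{-1/2}(1+2X_0+2X_1)K_\nu^{-1/2},\\
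z_L&=K_L^{-1/2}(1+4X_0)K_L^{-1/2},&
z_R&=K_R^{-1/2}(X_{\Delta_3}-X_{\Delta_1})K_R^{-1/2}.
\end{aligned}
\label{exact}
\eeq

Let $a$, $b$, $w$ and $r$ be the diagonal entries of $z_\nu-1$, $z_L-1$,
$z_W-1$ and $z_R$ in a given family. To first order,
\beq
a=-x_N-x_0+2x_1,\quad b=-x_E+2x_0-x_1,\quad w=\frac{a+b}{2},\quad
r=x_{\Delta_3}-x_{\Delta_1},
\label{linear}
\eeq
in agreement with~\cite{ABP}. The left-handed shifts vanish when
$(x_E,x_0,x_1,x_N)$ is an arithmetic progression. At dimension six there is
therefore a two-dimensional cone of flat directions in each family, with
edges $(0,1,2,3)$ and $(3,2,1,0)$.

Most of this cone is an artefact of the truncation. For arbitrary $X_F$, the
exact couplings obey the sum rule
\beq
\boxed{\;z_Wz_\nu^{-1}z_W^\dagger-z_L=
4K_L^{-1/2}(X_1-X_0)(1+4X_1)^{-1}(X_1-X_0)K_L^{-1/2}\;\geq\;0 .\;}
\label{sumrule}
\eeq
To prove it, put $P=1+4X_1$ and $Q=1+4X_0$, so that the middle factor of
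$z_W$ is $(P+Q)/2$. The matrix $K_\nu$ cancels in $z_Wz_\nu^{-1}z_W^\dagger$.
Up to the outer factors $K_L^{-1/2}$, the left-hand side is then
\beq
\tfrac14(P+Q)P^{-1}(P+Q)-Q=\tfrac14\left(P-2Q+QP^{-1}Q\right)
=\tfrac14(P-Q)P^{-1}(P-Q),
\eeq
which gives \eqref{sumrule}. As $P$ is positive definite, this expression is
positive semidefinite and vanishes only for $X_0=X_1$.

We can now list all the mixings that are invisible in the gauge couplings.
{\em One has $z_\nu=z_L=z_Wz_W^\dagger=1$ and $z_R=0$ if and only if}
\beq
X_N=X_E=X_{\Sigma_0}=X_{\Sigma_1}\qquad\mbox{and}\qquad
X_{\Delta_1}=X_{\Delta_3}.
\label{blind}
\eeq
Indeed, for standard couplings \eqref{sumrule} gives $X_0=X_1\equiv X$. Then
$z_\nu=z_L=1$ requires $K_\nu=K_L=1+4X$, that is, $X_N=X_E=X$. The condition
on the doublets is $z_R=0$. The converse follows by inserting \eqref{blind}
in \eqref{exact}. The doublet pattern is the known custodial
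one~\cite{ACDP,custodians}. The other pattern needs all four singlet and
triplet types.

\section{Global fit}

We fit ten parameters: $b_i$, $w_i$ and $r_i$ for $i=e,\mu,\tau$, and a
parameter $A$ for the invisible width, defined by
$\mathrm{tr}\,z_\nu^2=3+2A$. The data fix all of them to about one per cent
or better, so we linearize the observables. (The discrete sign ambiguities
of the $Z$-pole couplings are removed by off-peak asymmetries and
neutrino--electron scattering.) At dimension six, \eqref{linear} implies
that
\beq
D\equiv\sum_i(2w_i-b_i)-A
\label{Ddef}
\eeq
vanishes, and the off-diagonal entries of $X_F$ do not contribute to our
observables. We impose $D=0$ in this section and release it in the next.

The $Z$ couplings of a charged lepton are $g_L=s_W^2-(1+b)/2$ and
$g_R=s_W^2+r/2$. Its partial width is proportional to $g_L^2+g_R^2$, and its
asymmetries measure $\sin^2\theta_{\rm eff}=g_R/[2(g_R-g_L)]$. For
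$s_W^2=0.23154$, the direct relative shift $\gamma_i$ of the width and the
direct shift $u_i$ of $\sin^2\theta^i_{\rm eff}$ are
\beq
\gamma_i=2.136\,b_i+1.842\,r_i,\qquad u_i=-0.2315\,b_i+0.2685\,r_i .
\label{direct}
\eeq

There are also indirect effects, because muon decay measures $G_F(1+G)$ with
$G=w_e+w_\mu$. At fixed $\alpha$ and $M_Z$,
\beq
\delta s_W^2=\frac{s_W^2c_W^2}{c_W^2-s_W^2}\,G=0.331\,G,\qquad
\frac{\delta M_W}{M_W}=-\frac{s_W^2\,G}{2(c_W^2-s_W^2)}\simeq-0.21\,G .
\eeq
Together with the overall factor $1-G$, this changes the invisible, leptonic
and hadronic widths by the fractions $-G$, $-1.195\,G$ and $-1.474\,G$. The
resulting predictions are collected in Table~\ref{tab:data} in the appendix.

Our data are the $Z$ line shape with the corrected LEP
luminosity~\cite{LEP,JJ}, the 2026 average of $M_W$ quoted
in~\cite{Gfitter}, the effective angle of each family, and the universality
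ratios from $\pi$, $K$ and $\tau$ decays. As in~\cite{CKMM}, we assign
Drell--Yan asymmetries to a definite lepton flavour. With the 13~TeV dimuon
results~\cite{CMS,LHCb}, the error in $\sin^2\theta^\mu_{\rm eff}$ becomes
four times smaller than at LEP and SLD. We leave out CKM unitarity, so that
no limit rests on the present tension in the Cabibbo angle.

\subsection{Numerical results}

Table~\ref{tab:fit} shows the result with $D=0$ and the other nine parameters
free. For the muon it corresponds to $\delta g_L=(0.10\pm0.38)\times10^{-3}$
and $\delta g_R=(-0.45\pm0.41)\times10^{-3}$. These errors are about a third
of those of the LEP and SLD couplings~\cite{LEP} used in~\cite{DMSS}.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|ccccc|}\hline
&$a$&$b$&$2a+b$&$a+2b$&$r$\\ \hline\hline
$e$&$-0.58\pm0.77$&$-0.17\pm0.56$&$-1.33\pm1.48$&$-0.92\pm1.15$&$0.11\pm0.52$\\
$\mu$&$0.06\pm0.98$&$-0.20\pm0.77$&$-0.09\pm1.62$&$-0.35\pm1.23$&$-0.90\pm0.82$\\
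$\tau$&$2.21\pm2.66$&$-0.25\pm1.13$&$4.18\pm5.07$&$1.71\pm2.90$&$0.93\pm1.23$\\ \hline
\end{tabular}
\caption{Shifts of the couplings in the simultaneous fit, in units of $10^{-3}$.}
\label{tab:fit}
\end{table}

Each family has six mixings but only three independent shifts. What allows
us to bound the mixings is that $x_F\geq0$. From \eqref{linear},
\beq
2a+b=-2x_N-x_E+3x_1,\qquad a+2b=-x_N-2x_E+3x_0 .
\eeq
These relations and \eqref{linear} give
\beq
\begin{array}{llll}
\mbox{no }\Sigma_1:&x_N\leq-\frac12(2a+b),&x_E\leq-(2a+b),&x_0\leq-a;\\[1mm]
\mbox{no }\Sigma_0:&x_N\leq-(a+2b),&x_E\leq-\frac12(a+2b),&x_1\leq-b;\\[1mm]
\mbox{no singlets}:&x_0=\frac13(a+2b),&x_1=\frac13(2a+b);&\\[1mm]
\mbox{no }\Delta_3:&x_{\Delta_1}=-r;&&\\[1mm]
\mbox{no }\Delta_1:&x_{\Delta_3}=r.&&
\end{array}
\label{ineq}
\eeq
Each line has the form $0\leq x_F\leq f$, where $f$ has a Gaussian estimate
$\hat f\pm\sigma$ in Table~\ref{tab:fit}. We use the CL$_s$
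limit~\cite{Read}
\beq
f_{95}=\hat f+\sigma\,\Phi^{-1}\!\left[1-0.05\,\Phi(\hat f/\sigma)\right],
\label{cls}
\eeq
with $\Phi$ the normal distribution function. Since
$f_{95}\geq\hat f+1.645\,\sigma$, each statement $x_F\leq f_{95}$ has at
least 95\% coverage for all values of the other mixings.

Table~\ref{tab:limits} gives the limits on the mixings $s_F$, which equal
$\sqrt{x_F}$ at this order. For a single multiplet, $s_F$ is the quantity
called $|V|$ in~\cite{ABP}. For several copies it is the sum in quadrature
of their mixings, so the limit applies to each copy as well. The first three
cases cover 13 of the 16 sets of singlet and triplet types, and the last two
cover three of the four sets of doublet types. All the mixings are thus
bounded in $13\times3-1=38$ of the 63 non-empty combinations.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|ccc|}\hline
Only assumption on the spectrum&$F$&$e$&$\mu$&$\tau$\\ \hline\hline
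No $\Sigma_1$&$N$&0.044&0.040&0.062\\
&$E$&0.062&0.057&0.087\\
&$\Sigma_0$&0.044&0.043&0.063\\ \hline
No $\Sigma_0$&$N$&0.054&0.051&0.068\\
&$E$&0.038&0.036&0.048\\
&$\Sigma_1$&0.035&0.041&0.049\\ \hline
No singlets&$\Sigma_0$&0.024&0.027&0.048\\
&$\Sigma_1$&0.027&0.032&0.066\\ \hline
No $\Delta_3$&$\Delta_1$&0.031&0.048&0.043\\ \hline
No $\Delta_1$&$\Delta_3$&0.033&0.034&0.056\\ \hline
\end{tabular}
\caption{Upper limits on $s_F$ at 95\% C.L. All the multiplets not excluded
in the first column may be present, in any number and with any flavour
structure.}
\label{tab:limits}
\end{table}

To see what this generality costs, we show in Table~\ref{tab:single} the fits
with a single non-zero mixing. Allowing for cancellations weakens the limits
by less than a factor of three, and by at most 35\% for $N$ and 45\% for the
doublets.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{|c|cc|cc|cc|}\hline
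&\multicolumn{2}{c|}{Only with $e$}&\multicolumn{2}{c|}{Only with $\mu$}
&\multicolumn{2}{c|}{Only with $\tau$}\\
$F$&$10^3x_F$&$s_F<$&$10^3x_F$&$s_F<$&$10^3x_F$&$s_F<$\\ \hline\hline
$N$&$0.73\pm0.56$&0.041&$0.50\pm0.56$&0.038&$-2.35\pm1.98$&0.051\\
$E$&$0.36\pm0.33$&0.030&$0.59\pm0.47$&0.037&$-0.74\pm0.87$&0.036\\
$\Delta_1$&$0.21\pm0.35$&0.029&$1.19\pm0.70$&0.048&$-0.83\pm1.00$&0.039\\
$\Delta_3$&$-0.21\pm0.35$&0.024&$-1.19\pm0.70$&0.028&$0.83\pm1.00$&0.051\\
$\Sigma_0$&$-0.11\pm0.16$&0.016&$-0.35\pm0.31$&0.020&$0.29\pm0.46$&0.033\\
$\Sigma_1$&$-0.06\pm0.22$&0.020&$-0.08\pm0.39$&0.027&$0.14\pm0.80$&0.041\\ \hline
\end{tabular}
\caption{Fits with one mixing at a time: unconstrained estimates and 95\%
C.L. limits from \eqref{cls}.}
\label{tab:single}
\end{table}

We do not claim Table~\ref{tab:single} as an improvement. It is still
dominated by LEP, the prescription \eqref{cls} is conservative, and many
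entries are weaker than those of~\cite{deBlas}. CKM unitarity also gives a
tighter limit on $N$ mixing with the muon~\cite{deBlas,Blennow}. The table
does provide a check. The data relevant to $\Delta_3$ mixing with the tau
have hardly changed since~\cite{ABP}. We find the minimum at $s=0.029$ with
$-\Delta\chi^2=0.7$, to be compared with 0.028 and 0.6 in that reference.

\section{Large mixing, the invisible width and Higgs decays}

We now turn to the spectra not covered by Table~\ref{tab:limits}. In this
section $\lambda_{FF'}=0$ and, as in~\cite{ABP}, each multiplet mixes with
one family. All matrices are then diagonal. We define the mixings beyond
first order by the normalized amplitudes: $s_F^2=x_F/K_\nu$ for $N$ and
$\Sigma_0$, $x_F/K_L$ for $E$ and $\Sigma_1$, and $x_F/K_R$ for the
doublets.

In each family the sum rule becomes
\beq
z_\nu z_L=z_W^2\,(1-\xi^2),\qquad \xi=\frac{2(x_1-x_0)}{c},\qquad
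c=1+2x_0+2x_1 ,
\label{xi}
\eeq
because $1+4x_1=c(1+\xi)$ and $1+4x_0=c(1-\xi)$. Note that $|\xi|<1$. We
insert \eqref{xi} in $\mathrm{tr}\,z_\nu^2$ and drop the products of $\xi^2$
with the per mille shifts $w$ and $b$. The result is
\beq
D=\sum_i\left(\xi_i^2-\tfrac12\xi_i^4\right).
\eeq
The invisible width measures only the sum over families, but every term is
non-negative, so the families cannot cancel each other. The ten-parameter
fit gives $D=(7.6\pm7.2)\times10^{-3}$. By \eqref{cls},
\beq
D<0.020,\qquad |\xi_i|<0.142\qquad(95\%\ \mbox{C.L.}).
\label{xilimit}
\eeq
Releasing $D$ changes the doublet limits in Table~\ref{tab:limits} by at most
0.003.

To translate \eqref{xilimit} into limits on the mixings we set $z_L=z_W=1$
and $z_R=0$. Restoring the measured deviations would move the limits below
by amounts of order 0.01. From \eqref{exact}, $K_L=c(1-\xi)$ and
$K_\nu=c/(1-\xi)$. Equations \eqref{gram} and \eqref{xi} then give
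\beq
4x_0=K_L-1,\qquad x_1=x_0+\tfrac12c\,\xi,\qquad x_E=x_0-\tfrac12c\,\xi,\qquad
x_N=x_0+\xi K_\nu .
\eeq
In terms of the total heavy admixtures $p_{L,R}=1-1/K_{L,R}$ of the charged
lepton, the general solution is
\beq
\begin{gathered}
s_{\Sigma_0}^2=\frac{p_L}{4}(1-\xi)^2,\qquad s_N^2=s_{\Sigma_0}^2+\xi,\qquad
s_{\Delta_1}^2=s_{\Delta_3}^2=\frac{p_R}{2},\\
s_{\Sigma_1}^2=\frac{p_L}{4}+\frac{\xi}{2(1-\xi)},\qquad
s_E^2=\frac{p_L}{4}-\frac{\xi}{2(1-\xi)} .
\end{gathered}
\label{solution}
\eeq

If $E$ is absent, $p_L=2\xi/(1-\xi)$ and $\xi\geq0$. If $N$ is absent,
$\xi=-\eta\leq0$ and $p_L=4\eta/(1+\eta)^2$. Hence
\beq
\begin{array}{llll}
\mbox{no }E:&s_N^2=\dfrac{\xi(3-\xi)}{2},&s_{\Sigma_0}^2=\dfrac{\xi(1-\xi)}{2},
&s_{\Sigma_1}^2=\dfrac{\xi}{1-\xi};\\[4mm]
\mbox{no }N:&s_E^2=\dfrac{\eta(3+\eta)}{2(1+\eta)^2},&s_{\Sigma_0}^2=\eta,
&s_{\Sigma_1}^2=\dfrac{\eta(1-\eta)}{2(1+\eta)^2}.
\end{array}
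\eeq
These curves continue the two edges of the dimension-six flat cone. All six
functions increase in the range allowed by \eqref{xilimit}, and their values
at the end point give the first two rows of Table~\ref{tab:large}.

The same solution shows that the spectra of Table~\ref{tab:limits} have no
second branch at large mixing. Without $\Sigma_0$ we have $p_L=0$, and
$s_E^2,s_{\Sigma_1}^2\geq0$ forces $\xi=0$. Without $\Sigma_1$ we have
$\xi\leq0$ and $s_N^2=\xi(1+\xi)/2\geq0$, so again $\xi=0$. Without singlets,
$\xi$ is both non-negative and non-positive. In each case all the singlet
and triplet mixings in \eqref{solution} vanish.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|l|ccccc|}\hline
Spectrum&Family&Observable&$N$&$E$&$\Sigma_0$&$\Sigma_1$&$\Delta_{1,3}$\\ \hline\hline
No $E$&any&$\Gamma_{\rm inv}$&0.45&--&0.25&0.41&--\\
No $N$&any&$\Gamma_{\rm inv}$&--&0.41&0.38&0.22&--\\ \hline
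Any&$\mu$&$H\to\mu\mu$&0.46&0.42&0.36&0.42&0.42\\
Any&$\tau$&$H\to\tau\tau$&0.31&0.26&0.20&0.26&0.26\\ \hline
\end{tabular}
\caption{Tree-level upper limits on $s_F$ at 95\% C.L. for spectra with flat
directions at dimension six. We assume $\lambda_{FF'}=0$ and that each
multiplet mixes with one family. The last two rows also assume $p_L+p_R<1$.}
\label{tab:large}
\end{table}

The remaining 19 combinations contain one of the patterns \eqref{blind}, so
they require an observable of a different kind. It is known that custodial
doublets reduce the Higgs coupling of the light lepton~\cite{custodians},
and this extends to every spectrum. To first order in the SM Yukawa coupling
$\lambda_e$, the light mass is $m=\lambda_ev/\sqrt{2K_LK_R}$. The Higgs
coupling is $dm/dv$ and $K_{L,R}-1$ is proportional to $v^2$. Relative to
the SM, the coupling is therefore
\beq
\kappa=\frac{d\ln m}{d\ln v}=1-p_L-p_R .
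\eeq
All the contributions have the same sign. At first order this agrees
with~\cite{ABP,DMSS}. Decay rates do not fix the sign of $\kappa$, and we
take $\kappa>0$. The other branch describes charged leptons whose two
chiralities are both mostly exotic.

The measured signal strengths are $1.21\pm0.35$ for muons and $0.91\pm0.09$
for taus~\cite{PDG}. Applying \eqref{cls} to their deficits, they exceed 0.44
and 0.75. Taking into account the 6.3\% share of $\tau\tau$ in the total
width, we get $p_L+p_R<\epsilon$, with $\epsilon_\mu=0.35$ and
$\epsilon_\tau=0.14$.

Now let $t=\xi/(1-\xi)$. Positivity of $s_E^2$ and $s_{\Sigma_1}^2$ in
\eqref{solution} gives $|t|\leq p_L/2$. Moreover,
$s_{\Sigma_0}^2=p_L/[4(1+t)^2]$, and $s_N^2=s_{\Sigma_0}^2+t/(1+t)$
increases with both $t$ and $p_L$ in this range. It follows that
\beq
s_E^2,\ s_{\Sigma_1}^2,\ s_{\Delta_{1,3}}^2\leq\frac{\epsilon}{2},\qquad
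s_{\Sigma_0}^2\leq\frac{\epsilon}{(2-\epsilon)^2},\qquad
s_N^2\leq\frac{\epsilon(3+\epsilon)}{(2+\epsilon)^2},
\eeq
which are the last two rows of Table~\ref{tab:large}.

Mixings of this size at the TeV scale require Yukawa couplings larger than
one, so loops of the new leptons may matter. We have not computed them. The
most obvious effect is a shift $\delta\rho$ of the $\rho$ parameter. It
replaces $G$ by $G-\delta\rho$ in the $Z$ observables and in $M_W$, and adds
$\delta\rho/2$ to $\delta M_W/M_W$. With $\delta\rho$ free we find
$D=(11\pm8)\times10^{-3}$ and $|\xi_i|<0.16$, close to \eqref{xilimit}.

\section{Conclusions}

We have extended the electroweak limits on vector-like leptons from one or
two types of multiplet to arbitrary spectra. The main results are
Table~\ref{tab:limits}, the sum rule \eqref{sumrule} and the classification
\eqref{blind}. In 38 of the 63 combinations of types, no cancellation at
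dimension six can raise a mixing above 0.09. In six more, the flat direction
is closed by a deficit in the invisible $Z$ width that is of fourth order in
the mixings. The other 19 contain an exactly blind pattern, which Higgs
decays constrain for the muon and the tau.

These results are relevant to collider searches, since single production of
a heavy lepton is proportional to its squared mixing. Within this class of
models, a singlet or triplet found with a mixing above 0.09 would imply the
existence of both triplet types and of a singlet. In particular there would
be a doubly charged lepton. A doublet with a mixing above 0.06 would imply
the existence of both doublet types, and again of a doubly charged lepton.

Two gaps remain. The limits in Table~\ref{tab:large} are much weaker than
those in Table~\ref{tab:limits}, and we have not established them in the
presence of Yukawa couplings between heavy fields. In addition, the patterns
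\eqref{blind} remain unconstrained by our observables in the first family,
because the Higgs coupling of the electron has not been measured.

\section*{Appendix}

Table~\ref{tab:data} lists the inputs. The SM values are those
of~\cite{Blennow}, which are computed from the SM input parameters. We use
the branching fractions 0.698, 0.0336 and 0.201 for hadrons, each charged
lepton and neutrinos, together with $R_i^0=\Gamma_h/\Gamma_i$ and
$\sigma_H^0\propto\Gamma_e\Gamma_h/\Gamma_Z^2$.

\begin{table}[ht]
\centering\scriptsize
\begin{tabular}{|c|cc|c|l|}\hline
Quantity&Experiment&SM&$10^3y$&Prediction for $y$\\ \hline\hline
$\Gamma_Z$ [GeV]&2.4955(23)&2.4939(9)&$0.64$&$-1.350G+0.0336\sum\gamma_i+0.134A$\\
$\sigma_H^0$ [nb]&41.480(33)&41.485(8)&$-0.12$&$\gamma_e+0.032G-0.0672\sum\gamma_i-0.268A$\\
$R_e^0$&20.804(50)&20.733(10)&$3.42$&$-\gamma_e-0.279G$\\
$R_\mu^0$&20.785(33)&20.733(10)&$2.51$&$-\gamma_\mu-0.279G$\\
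$R_\tau^0$&20.764(45)&20.780(10)&$-0.77$&$-\gamma_\tau-0.279G$\\
$M_W$ [GeV]&80.3625(77)&80.356(6)&$0.081\pm0.121$&$-0.21G$\\ \hline
$\sin^2\theta^e_{\rm eff}$&0.23147(19)&0.23154(4)&$-0.07\pm0.19$&$u_e+0.331G$\\
$\sin^2\theta^\mu_{\rm eff}$&0.23123(28)&0.23154(4)&$-0.31\pm0.29$&$0.95u_\mu+0.331G$\\
$\sin^2\theta^\tau_{\rm eff}$&0.23177(51)&0.23154(4)&$0.23\pm0.51$&$u_\tau+0.331G$\\
$g_\mu/g_e$&1.00030(65)&1&$0.30\pm0.65$&$w_\mu-w_e$\\
$g_\tau/\sqrt{g_eg_\mu}$&1.0017(13)&1&$1.7\pm1.3$&$w_\tau-G/2$\\ \hline
\end{tabular}
\caption{Observables in the fit. The deviation $y$ from the SM is relative in
the first six rows and absolute in the rest.}
\label{tab:data}
\end{table}

The last five rows are weighted averages, formed as follows.
\begin{itemize}
\item For the electron we combine $A_e=0.1516(21)$ and
$0.1498(49)$~\cite{LEP} with the value $0.1421(23)$ implied by
$A_{\rm FB}^{0,b}=0.0996(16)$~\cite{Gfitter}. We do not rescale the error for
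their known tension.
\item For the tau we combine $A_\tau=0.1439(43)$, $0.136(15)$ and, from
$A_{\rm FB}^{0,\tau}$, $0.170(15)$~\cite{LEP}.
\item For the muon we combine the dimuon angles $0.23146(38)$~\cite{CMS},
$0.23147(50)$~\cite{LHCb} and $0.23016(64)$~\cite{D0} with the value
$0.2313(12)$ from the LEP and SLD muon asymmetries. We take the
parton-density errors of the first three to be $3.0$, $2.3$ and
$2.4\times10^{-4}$, correlated at 25\% as in~\cite{Gfitter}. The Drell--Yan
asymmetry at the peak is proportional to $A_qA_\mu$. The factor $A_\mu$
supplies 91\% of its sensitivity to the angle for up quarks and 99\% for down
quarks, and we use 0.95.
\item For $g_\mu/g_e$ we combine $1.0010(9)$ and $0.9978(18)$ from $\pi$ and
$K$ decays, as quoted in~\cite{Blennow}, with $1.0002(11)$ from $\tau$
decays~\cite{HFLAV}. The last row is the mean of the correlated ratios
$g_\tau/g_\mu=1.0016(14)$ and $g_\tau/g_e=1.0018(14)$~\cite{HFLAV}.
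\end{itemize}

We keep only the correlations among the first five rows. We start from the
covariance of~\cite{LEP} with the updated variance of $\sigma_H^0$, and add
the SM errors, fully correlated according to their dependence on $\alpha_S$.
From here on, shifts are in units of $10^{-3}$ and covariances in units of
$10^{-6}$. The result is
\beq
U=\begin{pmatrix}
0.98&-0.31&0.15&0.18&0.18\\
-0.31&0.67&0.13&0.09&0.09\\
0.15&0.13&6.04&0.49&0.47\\
0.18&0.09&0.49&2.76&0.47\\
0.18&0.09&0.47&0.47&4.92
\end{pmatrix}.
\eeq

The first six rows depend only on $q=(\gamma_e,\gamma_\mu,\gamma_\tau,G,A)$.
Up to a constant, they contribute $(q-\hat q)^TH(q-\hat q)$ to $\chi^2$, with
\beq
\hat q=(-1.545,\,-2.085,\,1.190,\,-0.642,\,-4.60),
\eeq
\beq
H=\begin{pmatrix}
1.853&-0.040&-0.066&-0.715&-0.381\\
-0.040&0.382&-0.027&-0.030&0.017\\
-0.066&-0.027&0.214&-0.019&0.022\\
-0.715&-0.030&-0.019&5.147&-0.027\\
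-0.381&0.017&0.022&-0.027&0.108
\end{pmatrix},
\eeq
\beq
H^{-1}=\begin{pmatrix}
2.60&-0.11&-0.12&0.41&9.31\\
-0.11&2.67&0.39&0.00&-0.87\\
-0.12&0.39&4.84&0.00&-1.45\\
0.41&0.00&0.00&0.259&1.51\\
9.31&-0.87&-1.45&1.51&42.8
\end{pmatrix}.
\eeq
Adding the last five rows and substituting \eqref{linear} and \eqref{direct}
with a single non-zero $x_F$ gives Table~\ref{tab:single}.

In the ten-parameter fit, the last five rows just determine $u_i$ and $w_i$
for given $G$. The inverse of \eqref{direct} is
\beq
b_i=0.2685\,\gamma_i-1.842\,u_i,\qquad r_i=0.2315\,\gamma_i+2.136\,u_i .
\eeq
With $y_k$ the $k$-th row of Table~\ref{tab:data}, Eq.~\eqref{Ddef} becomes
\beq
D=1.138\,G-0.2685\sum_i\gamma_i-A+1.842\,(y_7+y_9)+1.939\,y_8+2y_{11}.
\eeq
Hence $\hat D=7.62$, with variance $52.0$. The other parameters are given in
Table~\ref{tab:free}. Imposing $D=0$ changes the estimate of any linear
quantity $f$ by $-\mathrm{cov}(f,D)\,\hat D/52.0$, and the covariance of $f$
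and $f'$ by $-\mathrm{cov}(f,D)\,\mathrm{cov}(f',D)/52.0$. With $a=2w-b$,
this yields Table~\ref{tab:fit}.

\begin{table}[ht]
\centering\scriptsize
\begin{tabular}{|c|ccc|cccc|}\hline
&$b$&$w$&$r$&cov$(b,w)$&cov$(b,D)$&cov$(w,D)$&cov$(r,D)$\\ \hline\hline
$e$&$-0.68\pm0.74$&$-0.47\pm0.41$&$-0.05\pm0.55$&0.134&$-3.47$&$-0.66$&$-1.12$\\
$\mu$&$-0.37\pm0.78$&$-0.17\pm0.41$&$-0.70\pm0.84$&0.083&$-1.15$&$-0.66$&$1.37$\\
$\tau$&$-0.50\pm1.15$&$1.38\pm1.32$&$1.22\pm1.26$&0.079&$-1.67$&$2.72$&$1.98$\\ \hline
\end{tabular}
\caption{Result of the fit with $D$ free.}
\label{tab:free}
\end{table}

\end{document}
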